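\documentclass[letterpaper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\Delta_{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Spreading Solitons for Mass-Critical Lattice NLS}
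\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that small-data scattering in $\ell^2(\Z^d)$ fails for the mass-critical discrete NLS in every dimension $d\ge2$, and in particular for the cubic equation on the square lattice. The counterexamples are moving solitons of arbitrarily small mass, which keep their shape for all time while their width grows like $t^{1/3}$.
\end{abstract}

\keywords{discrete nonlinear Schr\"odinger equation, scattering, excitation threshold, continuum limit, almost conservation law.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question about a nonlinear lattice is whether every sufficiently weak excitation eventually behaves like a linear wave. We study it for the discrete nonlinear Schr\"odinger equation
\begin{equation}\label{DNLS}\tag{DNLS}
i\partial_tu_n=-(\DD u)_n-N(u_n),\qquad (\DD u)_n:=\sum_{|n'-n|=1}(u_{n'}-u_n),\qquad N(z):=|z|^{2\sigma}z,
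\end{equation}
where $u:\R\times\Z^d\to\C$. The sign of the nonlinearity does not matter here, because $u\mapsto(-1)^{n_1+\dots+n_d}e^{-4dit}\bar u$ reverses it and preserves the linear equation.

Long waves on the lattice are modeled by
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tq=-\Delta q-|q|^{2\sigma}q\qquad\text{on }\R^d,
\end{equation}
which is mass-critical when $\sigma=2/d$. At this power, let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^{1+4/d}$. Every solution of \eqref{NLS} with mass below $\|Q\|_{L^2}^2$ scatters \cite{D}. We will prove that the lattice has no such threshold, however small.

\subsection{Problem Formulation}

A solution of \eqref{DNLS} \emph{scatters} if $e^{-it\DD}u(t)$ converges in $\ell^2$ as $t\to+\infty$.

\subsubsection{The Small-Data Problem}
Weinstein \cite{W99} proved that ground states of arbitrarily small mass exist exactly when $\sigma<2/d$. For $\sigma\ge2/d$, guided by the critical case of \eqref{NLS}, he conjectured that solutions below the excitation threshold tend to zero in $\ell^r$ for $r>2$. Stefanov and Kevrekidis \cite{SK} proved the sharp linear estimate
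\begin{equation}\label{disp}
\|e^{it\DD}f\|_{\ell^\infty}\ls|t|^{-d/3}\|f\|_{\ell^1},
\end{equation}
and deduced global Strichartz bounds, hence scattering, for small $\ell^2$ data when $\sigma\ge3/d$. For $d\le2$ and $\sigma>2/d$ they also obtained linear decay rates, assuming smallness in a norm stronger than $\ell^2$.

This leaves open whether small $\ell^2$ data scatter when $2/d\le\sigma<3/d$. The gap comes from the inflection points $\theta_j=\pm\frac\pi2$ of the dispersion relation $\omega(\theta)=\sum_j(2-2\cos\theta_j)$, and it contains the cubic equation on $\Z^2$. We settle the question at the critical power. From now on,
\[
d\ge2,\qquad \sigma=2/d .
\]

\subsubsection{Soliton Sampling}
Fix a carrier frequency $\kappa\in(-\frac\pi2,\frac\pi2)^d$ and put
\[
c_j:=\cos\kappa_j>0,\qquad s_j:=\sin\kappa_j,\qquad \rho:=(c_1\cdots c_d)^{1/2}.
\]
Given a scale $h>0$, a center $X\in\R^d$ and a profile $f$ on $\R^d$, define
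\begin{equation}\label{sample}
[f](x):=h^{d/2}f(y),\qquad y_j:=h_j(x_j-X_j),\qquad h_j:=h/\sqrt{c_j}.
\end{equation}
The wave $e^{i\kappa\cdot n}[Q](n)$ is the soliton of the NLS approximation at frequency $\kappa$. Its mass tends to $\rho\|Q\|_{L^2}^2$ as $h\to0$, and this is small when $\kappa$ is close to an inflection point. The issue is whether the lattice can carry such a wave forever.

\subsection{Main Result}

\begin{theorem}\label{main}
Let $d\ge2$, $\sigma=2/d$, $\kappa\in(-\frac\pi2,\frac\pi2)^d$ and $q>0$. There is a solution $u\in C^1(\R;\ell^2(\Z^d))$ of \eqref{DNLS} with the following properties.
\begin{enumerate}
\item[(i)] Its mass is $\|u(t)\|_{\ell^2}^2=\rho\|Q\|_{L^2}^2$, and $\sum_{|n|\ge R}|u_n(0)|^2\ls R^{-2q}$ for $R\ge1$.
\item[(ii)] There are a real phase $\Gamma(t)$ and parameters
\[
h(t)=(3\beta t)^{-1/3}\bigl(1+O(t^{-1/3})\bigr),\qquad X_j(t)=2s_jt+O(t^{1/3}),
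\]
with $\beta=\beta(\kappa)>0$ given by \eqref{beta}, such that
\[
\bigl\|u_n(t)-e^{i\kappa\cdot n+i\Gamma(t)}[Q](n)\bigr\|_{\ell^2_n}\ls t^{-1/3}\qquad\text{as }t\to+\infty .
\]
\item[(iii)] As $t\to+\infty$, we have $e^{-it\DD}u(t)\rightharpoonup0$ weakly in $\ell^2$, and
\[
\|u(t)\|_{\ell^r}\simeq t^{-\frac d3(\frac12-\frac1r)}\qquad\text{for }2\le r\le\infty .
\]
\end{enumerate}
In particular, every mass in $(0,\|Q\|_{L^2}^2]$ is the mass of a solution that does not scatter.
\end{theorem}

\begin{remark}
We comment on the scope of the theorem.
\begin{enumerate}
\item Smallness in $\ell^2$ does not imply the linear decay rate, even for data in $\ell^1$: our solutions decay like $t^{-d/6}$, against $t^{-d/3}$ in \eqref{disp}. They do tend to zero in $\ell^r$ for $r>2$, so they do not contradict Weinstein's conjecture as he stated it. What fails is its strengthening to scattering. We make no claim for $2/d<\sigma<3/d$.
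\item Every velocity in $(-2,2)^d$ occurs. A wave of nonzero velocity $c$ is in resonance with a level set of $\omega(\theta)-c\cdot\theta$, so it is expected to radiate. For the cubic equation on $\Z$, Bernier and Faou \cite{BF} constructed approximate traveling waves and proved their stability on long finite intervals; see also \cite{PMC} for other one-dimensional lattices. When $d\ge2$ the resonant set is a hypersurface, and we know of no earlier construction of a soliton of \eqref{DNLS} that moves for all time. Ours survives because it spreads fast enough for the total radiation to be negligible.
\end{enumerate}
\end{remark}

\subsection{Method}

Our use of an almost conservation law has a precedent in the work of Ouyang \cite{O}, who proved a continuum limit for the cubic equation on $\Z$ with $L^2$ data. A non-integrable lattice lacks the conservation laws that would hold a solution near its carrier frequencies and away from the inflection points. Ouyang replaces them by an almost conservation law, in the sense of \cite{CKSTT}, for the mass at distance at least $\lambda h$ from the carriers. A bootstrap then shows that the continuum dynamics persists, and compactness concludes.

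We work at a scale $h(t)$ that tends to zero. The quantity we control is a rescaled discrete $H^1$ norm of the remainder $\eta$, comparable to a superposition of truncated masses,
\[
\|\eta\|_h^2\simeq\|\eta\|_{\ell^2}^2+\int_0^\infty\lambda\,\|\mathsf P_{\ge\lambda h}\eta\|_{\ell^2}^2\,d\lambda ,
\]
where $\mathsf P_{\ge\lambda h}$ projects to frequencies at distance at least $\lambda h$ from the carrier. In \cite{O} the drift is estimated by bilinear Strichartz estimates on a bounded macroscopic time interval. Here the macroscopic time $\int h^2\,dt$ is infinite, and a soliton has no global Strichartz bounds. Instead we correct $\|\eta\|_h^2$ by a potential term and find a cancellation that reduces the relative drift to $O(1/t)$. Errors therefore grow at most polynomially, even at resonant frequencies.

The other ingredients come from the study of blow-up and of multi-solitons. Solving backward from a sequence of times is due to Merle \cite{Me}; see also \cite{Ma}. Our profile expansion is modeled on \cite{RS} and \cite{LMR}, where a perturbation of \eqref{NLS} determines the law of the scale in the latter. Overcoming a polynomial loss with an approximate solution of very high order appears in \cite{BW,KST}.

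\section{Preliminaries}

\subsection{Notation and Convention}

We regard $\C$ as $\R^2$ and use the real inner products $\ip fg=\Re\int f\bar g$ on $L^2(\R^d)$ and $\ip fg=\Re\sum f_n\bar g_n$ on $\ell^2(\Z^d)$. Both norms are written $\|\cdot\|$. Norms of the functions $[f]$ always refer to their restrictions to $\Z^d$. The real derivative $N'(z)$ is a symmetric $2\times2$ matrix. On bounded sets it is H\"older continuous with exponent $\nu:=\min(1,2\sigma)$.

Constants may depend on $d$ and $\kappa$. In Sections~\ref{S:approx}--\ref{S:persist} there is also a large integer $K$. There, constants depend on $K$ only if they carry the subscript $K$, and all statements are made for $h$ below a threshold that may depend on $K$.

For a family $f(h,\cdot)$, we write $f=\cO(h^k)$ if $h^{-k}(h\partial_h)^lf$ stays bounded in the Schwartz space $\mathscr S(\R^d)$ as $h\to0$, for each $l\ge0$. These bounds may depend on $K$.

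\subsection{The Ground State}

Put $\Lambda:=\frac d2+y\cdot\nabla$ and
\[
L_+:=-\Delta+1-(1+2\sigma)Q^{2\sigma},\qquad L_-:=-\Delta+1-Q^{2\sigma},
\]
so that $\cL f:=(-\Delta+1-N'(Q))f=L_+\Re f+iL_-\Im f$. We use the following classical facts \cite{W85,Kw,CGNT}:
\begin{gather}
Q\simeq\langle y\rangle^{-\frac{d-1}2}e^{-|y|},\qquad|\partial^\alpha Q|\ls_\alpha Q,\qquad\|\nabla Q\|^2=\tfrac1{\sigma+1}\textstyle\int Q^{2\sigma+2},\label{Q1}\\
L_-\ge0,\qquad\ker L_-=\R Q,\qquad L_+\ge0\text{ on }Q^\perp,\qquad\ker L_+=\operatorname{span}\{\partial_jQ\}.\label{Q2}
\end{gather}
Direct computation gives
\begin{equation}\label{Q3}
L_+\Lambda Q=-2Q,\quad L_-(|y|^2Q)=-4\Lambda Q,\quad L_-(y_jQ)=-2\partial_jQ,\quad\ip{|y|^2Q}{\Lambda Q}=-\||y|Q\|^2 .
\end{equation}

Let $\cY$ be the space of smooth $f$ such that every derivative of $f$ is bounded by a polynomial times $e^{-|y|}$. By \eqref{Q1}, this means that every derivative of $f/Q$ grows at most polynomially. The space $\cY$ is stable under differentiation and under multiplication by polynomials. Since $N(Q+f)=Q^{1+2\sigma}N(1+f/Q)$, it is also stable under the multilinear Taylor coefficients of $N$ at $Q$.

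\begin{lemma}\label{solve}
If $f\in\cY$ is real and orthogonal to $\ker L_\pm$, then $L_\pm g=f$ has a real solution $g\in\cY$.
\end{lemma}

\begin{proof}
The Fredholm alternative and elliptic regularity give a smooth solution with bounded derivatives. It satisfies $g=(1-\Delta)^{-1}(f+cQ^{2\sigma}g)$ for a constant $c$. The kernel of $(1-\Delta)^{-1}$ is integrable and is $O(e^{-|y|})$ for $|y|\ge1$. Hence, for $0\le a\le1$, this operator preserves the property of being bounded by a polynomial times $e^{-a|y|}$. If all derivatives of $g$ have this property with rate $a$, the equation shows that they have it with rate $\min(1,a+2\sigma)$. We start from $a=0$ and iterate.
\end{proof}

\subsection{Sampling and Coercivity}

Let $S_j$ denote translation by the unit vector $e_j$, acting on functions on $\Z^d$ or $\R^d$. Define
\[
H:=\sum_jc_j(2-S_j-S_j^{-1}),\qquad A:=\sum_js_j(S_j-S_j^{-1}),\qquad\|\eta\|_h^2:=\|\eta\|^2+h^{-2}\ip{H\eta}\eta .
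\]
The operator $H$ is symmetric, $A$ is skew-symmetric, they commute, and $\ip{H\eta}\eta=\sum_jc_j\|(S_j-1)\eta\|^2$.

Let $\tau_j$ be translation by $h_je_j$ in the variable $y$. Then
\begin{equation}\label{HA}
H[f]=h^2[H_hf],\qquad A[f]=\sum_j2s_jh_j[\partial_jf]+h^2[A_hf],\qquad N([f])=h^2[N(f)],
\end{equation}
where
\[
H_h:=\sum_jh_j^{-2}(2-\tau_j-\tau_j^{-1}),\qquad A_h:=h^{-2}\sum_js_j(\tau_j-\tau_j^{-1}-2h_j\partial_j).
\]
On families $f=\cO(1)$, Taylor's formula gives asymptotic expansions to every order:
\begin{equation}\label{taylor}
H_h\sim-\Delta-\frac{h^2}{12}\sum_j\frac{\partial_j^4}{c_j}-\cdots,\qquad A_h\sim hA_1+h^3A_3+\cdots,\qquad A_1=\frac13\sum_j\frac{s_j}{c_j^{3/2}}\partial_j^3 .
\end{equation}
The coefficient of $h^k$ in $H_h-iA_h$ is a symmetric homogeneous differential operator of order $k+2$ with constant coefficients. By Poisson summation,
\begin{equation}\label{poisson}
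\ip{[f]}{[g]}=\rho\ip fg+O_k(h^k)\qquad\text{for every }k,
\end{equation}
uniformly in $X$ and for $f,g$ in bounded subsets of $\mathscr S$.

\begin{lemma}[Lattice coercivity]\label{coer}
Let $\Phi:=\{Q,iQ,\Lambda Q,\partial_1Q,\dots,\partial_dQ\}$. There is $c_*>0$ such that, for all $h\le c_*$, $X\in\R^d$ and $\eta\in\ell^2$,
\[
\|\eta\|_h^2-\ip{N'(Q(y))\eta}\eta+c_*^{-1}\sum_{\varphi\in\Phi}\ip\eta{[\varphi]}^2\ge c_*\|\eta\|_h^2 .
\]
Here $y=y(n)$ is given by \eqref{sample}.
\end{lemma}

\begin{proof}
Suppose the inequality fails with $c_*=1/k$ for some $h\le1/k$, some $X$, and some $\eta=\eta^k$ with $\|\eta^k\|_h=1$. Let $f_k$ be the step function equal to $h^{-d/2}\eta^k_n$ on the cell $y(n)+\prod_j[0,h_j)$. Then
\[
\|f_k\|^2+\sum_j\|h_j^{-1}(\tau_j-1)f_k\|^2=\rho^{-1},\qquad\|f_k(\cdot+z)-f_k\|\ls|z|+h .
\]
By Riesz's compactness criterion, a subsequence converges in $L^2_{\rm loc}$ and weakly in $L^2$ to some $f$. The difference quotients converge weakly to $\partial_jf$, so $f\in H^1$. Since $Q$ is smooth and decays,
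\[
\ip{N'(Q(y))\eta^k}{\eta^k}\to\rho\ip{N'(Q)f}f,\qquad\ip{\eta^k}{[\varphi]}\to\rho\ip f\varphi .
\]
The assumed failure and lower semicontinuity give $f\perp\Phi$ and $\ip{\cL f}f\le0$.

By \eqref{Q2}, $\Im f=0$, and $\Re f$ minimizes the form of $L_+$ on $Q^\perp$. Thus $L_+\Re f\in\R Q$, so $\Re f$ is a combination of $\Lambda Q$ and the $\partial_jQ$. Therefore $f=0$. The potential term then tends to zero, and the left side of the inequality is at least $1-o(1)$. This is a contradiction.
\end{proof}

\section{Conserved Quantities and Well-posedness}

The right side of \eqref{DNLS} is locally Lipschitz on $\ell^2$, and solutions obey
\begin{equation}\label{localmass}
\partial_t|u_n|^2=-2\sum_{|n'-n|=1}\Im(\bar u_nu_{n'}).
\end{equation}
So the mass $\|u(t)\|^2$ is conserved, and each $\ell^2$ datum has a unique global solution in $C^1(\R;\ell^2)$. Mass also travels at bounded speed, in the following sense.

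\begin{lemma}\label{speed}
Let $\phi(x):=(1+e^{-x})^{-1}$ and $R\in\R$. Then $\sum_n\phi(|n|+6dt-R)\,|u_n(t)|^2$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
Write $\phi_n$ and $\phi_n'$ for the values of $\phi$ and $\phi'$ at $|n|+6dt-R$. Since $|\phi''|\le\phi'$, neighboring sites satisfy $|\phi_n-\phi_{n'}|\le e\phi_n'$. By \eqref{localmass}, $|\sum\phi_n\partial_t|u_n|^2|\le2de\sum\phi_n'|u_n|^2$, and $2e<6$.
\end{proof}

We next remove the carrier. Let $h(t)$ be a given function, let $\dot\gamma=h^2$, and write
\begin{equation}\label{gauge}
u_n(t)=e^{i\kappa\cdot n+i\Gamma(t)}v_n(t),\qquad\Gamma(t):=\gamma(t)-\omega(\kappa)t .
\end{equation}
Then \eqref{DNLS} is equivalent to
\begin{equation}\label{veq}
\dot v+Av+i(H+h^2)v-iN(v)=0 .
\end{equation}
Thus $H$ and $A$ come from the even and odd parts of $\omega$ about $\kappa$. The full dispersion relation minus its tangent plane at $\kappa$ is in general indefinite, but its even part $H$ is nonnegative.

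\section{Approximate Solution}\label{S:approx}

We look for an approximate solution $W=[P]$ of \eqref{veq}, with $P=P(h,y)$ and
\begin{equation}\label{param}
\dot h=-b(h)h^3,\qquad\dot X_j=2s_j+h\sqrt{c_j}\,w_j(h).
\end{equation}
By \eqref{HA}, any family $f(h,y)$ satisfies
\begin{equation}\label{transport}
(\partial_t+A)[f]=h^2\bigl[-b(\Lambda+h\partial_h)f-w\cdot\nabla f+A_hf\bigr].
\end{equation}
Hence the left side of \eqref{veq} at $v=W$ equals $h^2[\cR]$, where
\begin{equation}\label{res}
\cR:=\cD P-b\Lambda P-w\cdot\nabla P+A_hP+i\bigl(H_hP+P-N(P)\bigr),\qquad\cD:=-bh\partial_h .
\end{equation}

\begin{proposition}[Profiles of arbitrary order]\label{profile}
For each integer $K\ge3$ there are real polynomials $b(h)$, $w_j(h)$ and a family $P(h,y)$ with $|P-Q|\le Q/2$ such that
\begin{gather}
b=\beta h+O_K(h^2),\qquad w=h\bar w+O_K(h^2),\label{P1}\\
P=Q+hP_1+\cO(h^2),\qquad N'(P)=N'(Q)+h\mathcal V_1+\cO(h^2),\label{P2}\\
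\cR=\cO(h^K),\qquad\bigl|\|P\|^2-\|Q\|^2\bigr|+\bigl|h\partial_h\|P\|^2\bigr|\ls_Kh^K.\label{P3}
\end{gather}
The constants $\beta>0$, $\bar w\in\R^d$ and the Schwartz functions $P_1$, $\mathcal V_1$ do not depend on $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: Conservation identities.} We first treat $h$ and $b$ as independent variables. Let $P$ be a formal power series in $(h,b)$ with coefficients in $\cY$ and constant term $Q$. Let $w$ and $B$ be real formal series, where $B$ has no terms of degree below two. In \eqref{res} we take
\[
\cD:=-bh\partial_h+B\partial_b,
\]
and we replace $H_h$, $A_h$ and $N$ by their Taylor series. Note that $\cD$ raises the total degree by at least one.

With $\Omega:=H_h-iA_h$, define
\[
\Pi_k:=\ip{i\partial_kP}P,\qquad\cE:=\ip{\Omega P}P-\frac1{\sigma+1}\int|P|^{2\sigma+2},\qquad\cE':=\Omega P-N(P).
\]
Then $\cR=(\cD-b\Lambda-w\cdot\nabla+i)P+i\cE'$, and we claim that
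\begin{equation}\label{cons}
2\ip\cR P=\cD\|P\|^2,\qquad2\ip\cR{i\partial_kP}=(\cD-b)\Pi_k,\qquad2\ip\cR{\cE'}=(\cD-2b)\cE .
\end{equation}
Indeed, by gauge and translation invariance, each of $iP$, $\partial_jP$, $i\cE'$ is orthogonal to each of $P$, $i\partial_kP$, $\cE'$. By scaling, using $\sigma d=2$ and the homogeneity in \eqref{taylor},
\[
\ip{\Lambda P}P=0,\qquad2\ip{\Lambda P}{i\partial_kP}=\Pi_k,\qquad2\ip{\Lambda P}{\cE'}=2\cE+\ip{(h\partial_h\Omega)P}P .
\]
Finally, $\cD\cE=2\ip{\cD P}{\cE'}-b\ip{(h\partial_h\Omega)P}P$. This proves \eqref{cons}. All integrations by parts are valid coefficient by coefficient, since the coefficients decay exponentially.

\emph{Step 2: A formal solution in two variables.} We construct $P$, $w$, $B$ such that
\begin{equation}\label{goal}
\cR=0,\qquad\|P\|^2=\|Q\|^2,\qquad\Pi_k=0\quad(1\le k\le d).
\end{equation}
A superscript $(j)$ denotes the homogeneous part of degree $j$. The equations hold in degree zero.

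The function $A_1Q$ is odd. By Lemma~\ref{solve} and \eqref{Q3}, for each $\bar w\in\R^d$ there is an odd real $\psi\in\cY$ with
\begin{equation}\label{psi}
L_-\psi=A_1Q-\bar w\cdot\nabla Q ,
\end{equation}
and it depends on $\bar w$ through the summand $\frac12\bar w\cdot yQ$. Since $\ip{y_jQ}{\partial_kQ}=-\frac12\delta_{jk}\|Q\|^2$, we can choose $\bar w$ so that $\psi\perp\partial_kQ$ for all $k$. Then \eqref{goal} holds through degree one with
\[
P^{(1)}=i\bigl(\tfrac b4|y|^2Q+h\psi\bigr),\qquad w^{(1)}=h\bar w .
\]

Suppose that \eqref{goal} holds in degrees below $j$, where $j\ge2$. The right sides of the first two identities in \eqref{cons} then have no terms of degree $\le j$. Therefore
\begin{equation}\label{solvable}
\Re\cR^{(j)}\perp Q,\qquad\Im\cR^{(j)}\perp\partial_kQ .
\end{equation}
Adding terms $P^{(j)}$, $w^{(j)}$, $B^{(j)}$ leaves lower degrees unchanged, and changes $\cR^{(j)}$ by $i\cL P^{(j)}-w^{(j)}\cdot\nabla Q+\frac i4B^{(j)}|y|^2Q$. So we must solve
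\[
L_-\Im P^{(j)}=\Re\cR^{(j)}-w^{(j)}\cdot\nabla Q,\qquad L_+\Re P^{(j)}=-\Im\cR^{(j)}-\tfrac14B^{(j)}|y|^2Q .
\]
By \eqref{solvable} and Lemma~\ref{solve}, this is possible for every choice of $w^{(j)}$ and $B^{(j)}$.

The new terms change $\Pi_k^{(j)}$ by $2\ip{\Im P^{(j)}}{\partial_kQ}$, in which $w^{(j)}$ contributes $-\frac12\|Q\|^2w_k^{(j)}$. They change the degree $j$ part of $\|P\|^2$ by $2\ip{\Re P^{(j)}}Q=-\ip{L_+\Re P^{(j)}}{\Lambda Q}$, in which $B^{(j)}$ contributes $-\frac14\||y|Q\|^2B^{(j)}$. We can thus choose $w^{(j)}$ and $B^{(j)}$ so that all of \eqref{goal} holds in degree $j$.

\emph{Step 3: The curve of zero energy.} By \eqref{goal}, $\cE=\cE+\|P\|^2-\|Q\|^2$. At $h=0$, the functional on the right vanishes at $Q$ by \eqref{Q1}, and $Q$ is a critical point of it. Also $\ip{iA_1Q}Q=0$. So $\cE$ begins in degree two, with
\[
\cE^{(2)}=\ip{\cL P^{(1)}}{P^{(1)}}-2h\ip{iA_1Q}{P^{(1)}}-\frac{h^2}{12}\sum_j\frac{\|\partial_j^2Q\|^2}{c_j}.
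\]
By \eqref{Q3}, \eqref{psi}, parity and $\psi\perp\partial_kQ$, the first term is $\frac{b^2}4\||y|Q\|^2+h^2\ip{L_-\psi}\psi$, and the second is $-2h^2\ip{L_-\psi}\psi$. Hence $\cE^{(2)}=\frac14\||y|Q\|^2(b^2-\beta^2h^2)$, where
\begin{equation}\label{beta}
\beta:=\frac2{\||y|Q\|}\Bigl(\ip{L_-\psi}\psi+\frac1{12}\sum_j\frac{\|\partial_j^2Q\|^2}{c_j}\Bigr)^{1/2}.
\end{equation}
This is positive because $L_-\ge0$.

Since $\beta\ne0$, the equation $\cE(h,b(h))=0$ can be solved order by order for a formal series $b(h)=\beta h+\cdots$. Along this curve, the last identity in \eqref{cons} gives $-bh\,\partial_h\cE+B\,\partial_b\cE=0$, while differentiation gives $\partial_h\cE+b'\partial_b\cE=0$. As $\partial_b\cE$ is a nonzero series along the curve, we obtain $B(h,b(h))=-b(h)hb'(h)$.

Substituting $b=b(h)$ therefore turns $\cD$ into $-b(h)h\,\frac d{dh}$. We have found formal series $b(h)$, $w(h)$ and $P=Q+\sum_{j\ge1}h^jP_j$, with $P_j\in\cY$, for which \eqref{res} vanishes and $\|P\|^2=\|Q\|^2$.

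\emph{Step 4: Truncation.} Truncate $b$ and $w$ at degree $K$. Choose $M\ge1$ with $|P_j|\ls_K\langle y\rangle^MQ$ for $j\le K$. Let $\chi\in C_c^\infty$ equal one near the origin, and redefine
\[
P:=Q+\chi\bigl(h^{1/(2M)}y\bigr)\sum_{j=1}^Kh^jP_j=:Q(1+\zeta).
\]
Then $|\zeta|\ls_Kh^{1/2}$, so $|\zeta|\le\frac12$ for small $h$. Each $(h\partial_h)^l\partial^\alpha\zeta$ is bounded by $h$ times a polynomial in $y$. Removing the cutoff from any term changes it by $\cO(h^k)$ for every $k$.

The function $N$ is smooth on $|z-1|\le\frac12$, and
\[
N(P)=Q^{1+2\sigma}N(1+\zeta),\qquad N'(P)=Q^{2\sigma}N'(1+\zeta),
\]
with $Q^{2\sigma}\in\mathscr S$. By Taylor's formula, the formal expansions of $N(P)$ and $N'(P)$ up to order $k\le K$ thus hold with remainder $\cO(h^k)$. Together with \eqref{taylor}, this gives \eqref{P1}--\eqref{P3}.
\end{proof}

Now let $h(t)$ and $X(t)$ solve \eqref{param} for large $t$, starting from a small value of $h$. Since $\frac d{dt}h^{-3}=3\beta+O_K(h)$, they have the asymptotics stated in Theorem~\ref{main}(ii). Moreover $h$ is decreasing and $b\ge\beta h/2$, so
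\begin{equation}\label{int}
\int_t^\infty h(t')^k\,dt'\le\frac2{\beta(k-3)}\,h(t)^{k-3}\qquad(k>3).
\end{equation}

The leading coefficients in \eqref{P1} and \eqref{P2} do not depend on $K$. For small $h$, therefore, $|b|+|w|\ls h$, and any fixed Schwartz seminorm of $(h\partial_h)^l(P-Q)$ or $(h\partial_h)^l(N'(P)-N'(Q))$ is $O(h)$, \emph{with constants independent of $K$}. Only finitely many seminorms enter the $K$-independent estimates below.

\section{Almost Conservation Law}\label{S:acl}

The linearization of \eqref{veq} at $W$ is $\dot\eta=\cA\eta$, where
\[
\cA:=-i\cL_t-A,\qquad\cL_t:=H+h^2-V,\qquad V:=N'(W)=h^2N'(P(h,y)).
\]
We consider the modified mass
\[
\cG(t,\eta):=h^{-2}\ip{\cL_t\eta}\eta=\|\eta\|_h^2-h^{-2}\ip{V\eta}\eta .
\]
It omits the odd part $A$ of the dispersion relation. This is why it controls all frequencies, and also why it is not conserved.

\begin{proposition}[Almost conservation of the modified mass]\label{acl}
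If $\eta$ is $C^1$ with values in $\ell^2$ and $\dot\eta=\cA\eta+G$, then
\[
\Bigl|\frac d{dt}\cG(t,\eta)-2h^{-2}\ip{\cL_t\eta}G\Bigr|\ls h^3\|\eta\|_h^2 .
\]
\end{proposition}

\begin{proof}
We have $\ip{\cL_t\eta}{i\cL_t\eta}=0$ and $\ip{(H+h^2)\eta}{A\eta}=0$. Hence
\[
\frac d{dt}\ip{\cL_t\eta}\eta-2\ip{\cL_t\eta}G=2h\dot h\|\eta\|^2-\ip{\dot V\eta}\eta+2\ip{V\eta}{A\eta}.
\]
Since $|\dot h|\ls h^4$ and $|\cG|\ls\|\eta\|_h^2$, it suffices to show that the sum of the last two terms is $O(h^5)\|\eta\|_h^2$.

The matrices $V_n$ are symmetric. Shifting the summation index and then polarizing, with $\eta_n\cdot\eta_{n'}$ the scalar product in $\R^2$, we get
\begin{align*}
2\ip{V\eta}{A\eta}&=-2\sum_{j,n}s_j(V_{n+e_j}-V_n)\eta_n\cdot\eta_{n+e_j}\\
&=-\sum_{j,n}s_j(V_{n+e_j}-V_{n-e_j})\eta_n\cdot\eta_n+\sum_{j,n}s_j(V_{n+e_j}-V_n)(\eta_{n+e_j}-\eta_n)\cdot(\eta_{n+e_j}-\eta_n).
\end{align*}
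As a function on $\R^d$, $V$ satisfies $|\partial_x^\alpha V|\ls h^{2+|\alpha|}$ for $|\alpha|\le3$. The last sum is therefore $O(h^3)\ip{H\eta}\eta=O(h^5)\|\eta\|_h^2$. In the first sum, $V_{n+e_j}-V_{n-e_j}=2\partial_{x_j}V(n)+O(h^5)$.

What remains is $-\ip{(\dot V+2\sum_js_j\partial_{x_j}V)\eta}\eta$. By \eqref{param},
\[
\dot V+2\sum_js_j\partial_{x_j}V=-h^4\bigl(b(2+y\cdot\nabla+h\partial_h)+w\cdot\nabla\bigr)N'(P)=O(h^5).\qedhere
\]
\end{proof}

The form $\cG$ degenerates in the directions of phase, position and scale. We treat these with the symmetries of the equation. Set
\[
Y_0:=[iP],\qquad Y_j:=[\partial_jP]\quad(1\le j\le d),\qquad Y_{d+1}:=[(\Lambda+h\partial_h)P],
\]
\[
Z_0:=iW,\qquad Z_j:=\partial_{x_j}W\quad(1\le j\le d),\qquad Z_{d+1}:=\dot W+ih^2W .
\]
These are related by
\begin{equation}\label{ZY}
Z_0=Y_0,\qquad Z_j=h_jY_j,\qquad Z_{d+1}=h^2Y_0-\sum_j\dot X_jh_jY_j-bh^2Y_{d+1}.
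\end{equation}
So each $Z_k$ is a combination of the $Y_l$ with coefficients $O(1)$. Since $b\simeq h$, each $Y_l$ is a combination of the $Z_k$ with coefficients $O(h^{-3})$.

\begin{lemma}[Symmetry modes]\label{modes}
The Gram matrix of $Y_0,\dots,Y_{d+1}$ and its inverse are bounded, and
\begin{gather}
\|\dot Z_k-\cA Z_k\|+|\ip{Y_l}W|+\bigl|\|W\|^2-\rho\|Q\|^2\bigr|\ls_Kh^K,\label{M1}\\
\|\dot Y_l+AY_l+\cL_t(iY_l)\|\ls h^2,\qquad\|h^{-2}\cL_tY_l+2\delta_{l,d+1}W\|\ls h .\label{M2}
\end{gather}
Moreover, if $\eta\perp Y_l$ for all $l$, then
\begin{equation}\label{M3}
\cG(t,\eta)\ge\tfrac{c_*}2\|\eta\|_h^2-\tfrac2{c_*}\ip\eta W^2 .
\end{equation}
\end{lemma}

\begin{proof}
Up to $O(h)$, the profiles of the $Y_l$ are $iQ$, $\partial_jQ$ and $\Lambda Q$. These are nonzero and mutually orthogonal, so the first claim follows from \eqref{poisson}.

With $E:=h^2[\cR]$, the identity
\[
\dot W+AW+i(H+h^2)W-iN(W)=E
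\]
holds at every point of $\R^d$. Multiplying it by $i$ gives $\dot Z_0-\cA Z_0=iE$. Differentiating it in $x_j$ gives $\dot Z_j-\cA Z_j=\partial_{x_j}E$. Differentiating it in $t$ and using the equation for $Z_0$ gives $\dot Z_{d+1}-\cA Z_{d+1}=\dot E+ih^2E$. All three right sides are $O_K(h^K)$ in $\ell^2$, by \eqref{P3}. The rest of \eqref{M1} follows from \eqref{poisson} and \eqref{P3}, since
\[
\ip{iP}P=\ip{\partial_jP}P=0,\qquad\ip{(\Lambda+h\partial_h)P}P=\tfrac12h\partial_h\|P\|^2 .
\]

For \eqref{M2}, we use \eqref{transport} and $\cL_t[f]=h^2[H_hf+f-N'(P)f]$, together with $\cL(iQ)=\cL\partial_jQ=0$ and $\cL\Lambda Q=-2Q$.

Finally, \eqref{M3} follows from Lemma~\ref{coer}. Indeed, replacing $Q$ by $P$ changes the potential term there by $O(h)\|\eta\|^2$. Also $\ip\eta{[Q]}=\ip\eta W+O(h)\|\eta\|$, and the other pairings are $O(h)\|\eta\|$.
\end{proof}

\section{Persistence of Soliton Dynamics}\label{S:persist}

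\begin{proposition}\label{persist}
Let $m$ be a sufficiently large integer, depending only on $d$ and $\kappa$, and take $K=m+5$. There is $T_0$ such that for every $T>T_0$, the solution of \eqref{veq} with $v(T)=W(T)$ satisfies
\[
\|v(t)-W(t)\|\ls h(t)^{m-5}\qquad\text{for }T_0\le t\le T,
\]
with a constant independent of $T$.
\end{proposition}

\begin{proof}
We require $\nu(m-5)\ge10$, and impose one more condition on $m$ below. Decompose
\[
\ep:=v-W=\eta+\sum_ka_kZ_k,\qquad\eta\perp Y_l\ \text{ for all }l .
\]
This defines $\eta$ and $a=(a_k)$ uniquely as $C^1$ functions of $t$,and both vanish at $t=T$. Assume that
\begin{equation}\label{boot}
\|\eta\|_h\le h^m,\qquad|a|\le h^{m-5}
\end{equation}
on an interval $[t_*,T]\subset[T_0,T]$. We will improve both bounds by a factor of two, provided $T_0$ is large depending on $m$. The proposition then follows by continuity, since \eqref{boot} implies $\|\ep\|\ls h^{m-5}$.

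Define $\mu=(\mu_l)$ by $\sum_k\dot a_kZ_k=\sum_l\mu_lY_l$. Subtracting the equations for $v$ and $W$ gives
\begin{equation}\label{etaeq}
\dot\eta=\cA\eta+F-\sum_l\mu_lY_l,
\end{equation}
where
\[
F:=i\bigl(N(W+\ep)-N(W)-N'(W)\ep\bigr)-h^2[\cR]-\sum_ka_k(\dot Z_k-\cA Z_k).
\]
The first term is bounded pointwise by $C|\ep|^{1+\nu}$, so its $\ell^2$ norm is at most $C\|\ep\|^{1+\nu}$. As $(1+\nu)(m-5)\ge m+5=K$, we conclude from \eqref{P3} and \eqref{M1} that
\begin{equation}\label{F}
\|F\|\ls_Kh^{m+5}.
\end{equation}

\emph{The mass direction.} Conservation of mass gives
\[
2\ip\ep W=\|W(T)\|^2-\|W(t)\|^2-\|\ep\|^2 .
\]
Since $h(T)\le h(t)$ and $2(m-5)\ge m+5$, the estimates \eqref{M1} and \eqref{ZY} yield
\begin{equation}\label{massdir}
|\ip\eta W|\ls_Kh^{m+5}.
\end{equation}

\emph{The symmetry directions.} Differentiating $\ip\eta{Y_l}=0$ and using \eqref{etaeq}, we find
\[
\sum_k\mu_k\ip{Y_k}{Y_l}=\ip\eta{\dot Y_l+AY_l+\cL_t(iY_l)}+\ip F{Y_l}.
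\]
By Lemma~\ref{modes} and \eqref{F}, for small $h$ we have
\begin{equation}\label{mu}
|\mu|\ls h^{m+2},
\end{equation}
with a constant independent of $m$. The change of basis \eqref{ZY} gives $|\dot a|\ls h^{-3}|\mu|\ls h^{m-1}$. By \eqref{int}, $|a|\ls h^{m-4}$, which improves the second bound in \eqref{boot}.

\emph{The remaining directions.} We apply Proposition~\ref{acl} to \eqref{etaeq}. Since $H$ is bounded on $\ell^2$,
\[
h^{-2}|\ip{\cL_t\eta}F|\ls\|\eta\|_h\|F\|_h\ls h^{-1}\|\eta\|_h\|F\|\ls_Kh^{2m+4}.
\]
By \eqref{M2}, \eqref{massdir} and \eqref{mu}, for small $h$,
\[
h^{-2}|\mu_l|\,|\ip{\cL_t\eta}{Y_l}|\ls h^{m+2}\bigl(h\|\eta\|+|\ip\eta W|\bigr)\ls h^{2m+3}.
\]
Hence $|\frac d{dt}\cG(t,\eta)|\le C_*h^{2m+3}$, where $C_*$ \emph{does not depend on $m$}, once $T_0$ is large depending on $m$. Integrating from $T$ with \eqref{int}, and then using \eqref{M3} and \eqref{massdir}, we obtain
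\[
\|\eta\|_h^2\le\frac{2C_*}{c_*\beta m}\,h^{2m}+C_Kh^{2m+10}.
\]
If $m\ge16C_*/(c_*\beta)$ and $T_0$ is large, the right side is at most $\frac14h^{2m}$. This improves the first bound in \eqref{boot}.
\end{proof}

\section{Convergence of the Flows}

It remains to let the terminal time tend to infinity. In this section constants may depend on $m$.

\begin{proposition}\label{limit}
For $m$ and $T_0$ as in Proposition~\ref{persist}, equation \eqref{veq} has a solution $v\in C^1([T_0,\infty);\ell^2)$ with
\begin{equation}\label{final}
\|v(t)-W(t)\|\ls h(t)^{m-5}\qquad\text{for all }t\ge T_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $v^k$ be the solution with $v^k(T_k)=W(T_k)$, where $T_k\to\infty$. By conservation of mass and \eqref{veq}, both $v^k$ and $\dot v^k$ are uniformly bounded in $\ell^2$ on $[T_0,\infty)$. By Arzel\`a--Ascoli and a diagonal argument, a subsequence converges at each site, locally uniformly in time, to some $v$.

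The equation at a site involves only finitely many sites, so $v$ solves \eqref{veq} in integral form. Fatou's lemma and Proposition~\ref{persist} give \eqref{final}. In particular $v$ is bounded in $\ell^2$, and the integral equation shows that it is $C^1$ with values in $\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m$ as in Proposition~\ref{persist}, with $m-5\ge3q$ and $m-5>d/2$. Define $u$ from the solution of Proposition~\ref{limit} by \eqref{gauge}, and extend it to all $t\in\R$.

Statement (ii) follows from \eqref{final} and $\|W-[Q]\|\ls h$. The mass of $u$ is constant, so by \eqref{M1} it equals $\lim_{t\to\infty}\|W(t)\|^2=\rho\|Q\|_{L^2}^2$.

For the localization in (i), let $R$ be large and put $t=R/(20d)$. Lemma~\ref{speed} gives
\[
\tfrac12\sum_{|n|\ge R}|u_n(0)|^2\le\sum_n\phi(|n|-14dt)\,|u_n(t)|^2 .
\]
For $|n|\le4dt$ the weight is at most $e^{-10dt}$. For $|n|>4dt$ we have $|n-X(t)|\ge dt$, so $|y|\gtrsim t^{2/3}$, and the mass of $W$ in this region decays faster than any power of $t$. By \eqref{final}, the right side is $O(t^{-2q})=O(R^{-2q})$.

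Since $Q/2\le|P|\le3Q/2$, we have $\|W\|_{\ell^r}\simeq h^{\frac d2-\frac dr}$ for $1\le r\le\infty$. For $r\ge2$, \eqref{final} gives $\|v-W\|_{\ell^r}\le\|v-W\|=o(h^{d/2})$. This proves the decay rates in (iii).

Finally, if $f$ has finite support, then \eqref{disp} and \eqref{final} give
\[
|\ip{u(t)}{e^{it\DD}f}|\le\|W\|_{\ell^1}\|e^{it\DD}f\|_{\ell^\infty}+\|v-W\|\,\|f\|\ls_ft^{d/6}\,t^{-d/3}+o(1)\longrightarrow0 .
\]
By density, $e^{-it\DD}u(t)\rightharpoonup0$. Its norm is a positive constant, so it has no strong limit, and $u$ does not scatter. As $\kappa$ ranges over $(-\frac\pi2,\frac\pi2)^d$, the factor $\rho$ takes every value in $(0,1]$.
\end{proof}

\end{document}
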